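\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[authoryear,round]{natbib}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The exact price of time-robust estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when, and by how much, minimax rates change if an adversary chooses the sample size. The data are i.i.d.\ and the loss is a power of a metric. Under a doubling condition on the rate, which cannot be dropped, the weakly and the strongly adversarial rates coincide. A rate is then attainable if and only if fixed-sample error probabilities can be made summable over dyadic sample sizes. If the standard rate is $f(n)$, the time-robust rate lies between $f(n)$ and $f(n/\log\log n)$, and every intermediate behavior occurs. For symmetric convex classes we compute it by a formula. Finally, in smooth parametric models, including exponential families, we extend the Kolmogorov--Erd\H{o}s integral test to arbitrary estimators. This gives the decision-theoretic law of the iterated logarithm with its exact constant and all lower-order terms, at almost every parameter.
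\end{abstract}

\section{Introduction}

A standard minimax rate describes the best accuracy that can be guaranteed at a sample size fixed beforehand. \citet{KG} proposed to include the sample size in the worst case. Their \emph{weakly adversarial} Nature picks a stopping time, and their \emph{strongly adversarial} Nature picks the sample size after seeing the entire data sequence. They bounded the resulting \emph{time-robust} rates by the standard rate times essentially $\log n$, and showed that for a Gaussian mean both equal $n^{-1}\log\log n$. They conjectured that this lower bound extends to exponential families, and that the two time-robust rates agree more generally. As their main open problem, they asked when the three rates differ and by how much.

\smallskip
\noindent{\bf Motivation.}
Later progress has concerned the first conjecture, through confidence sequences \citep{darling,howard}. \citet{DH} proved that in parametric and semiparametric models a deterministic confidence radius must be of order at least $(n^{-1}\log\log n)^{1/2}$ infinitely often. This gives the conjectured order. Their constant is at most $1/2$ for location models with unit Fisher information, against $\sqrt2$ in the law of the iterated logarithm. A forerunner is the bound of \citet{farrell} for sequential tests in one-parameter exponential families, and \citet{corenflos} recently found a similar price for e-processes. These results leave open whether the two adversaries are equally strong, whether the price can be much larger, and which problems escape it. They also leave open whether some estimator fluctuates less than the maximum likelihood estimator (MLE) on a substantial set of parameters.

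\smallskip
\noindent{\bf Results.}
Theorem~\ref{thm:char} characterizes the attainable rates of a general estimation problem. It shows that the weak adversary, the strong adversary and confidence sequences all lead to the same rates, and that a union bound over the sample sizes $1,2,4,\dots$ loses only constants. The rate is assumed to satisfy the doubling condition of \citet{KG}. Without it, their second conjecture is false (Proposition~\ref{prop:counter}).

We then quantify the price. Theorem~\ref{thm:range} replaces the upper bound $f(n)\log n$ by $f(n/\log\log n)$, and shows that nothing more can be said from the standard rate $f$ alone. Theorem~\ref{thm:convex} gives the exact rate for symmetric convex classes under an arbitrary seminorm. For instance, time-robustness is free when a smooth density is estimated in $L^2$ or in supremum norm, but not when it is estimated at a point.

Theorem~\ref{thm:test} settles the first conjecture in a sharp form. In a smooth parametric model, for almost every parameter, \emph{every} estimator almost surely crosses each monotone boundary that an efficient MLE crosses infinitely often. As in the superefficiency theorem of \citet{lecam53} and \citet{bahadur}, a null set of exceptions is unavoidable.

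The proofs borrow several ideas. We use medians in metric spaces \citep{NY,hsu}, and the method of \citet{lepski} to combine confidence levels, as in \citet{devroye}. The converse to the union bound rests on the maximal correlation inequality for symmetric statistics \citep[cf.][]{DKS}. The convex case combines reverse hypercontractivity \citep{borell,MOS} with tests between convex sets \citep{birge,lecam86}. The integral test adapts the reflection argument behind L\'evy's maximal inequality.

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:main} states the results and applies them to density estimation, and Section~\ref{sec:disc} discusses their scope. The proofs are in Section~\ref{sec:proofs}, apart from one inequality that is proved in the appendix.

\section{Basic definitions}\label{sec:def}

\subsection{Setting and notation}

Under $\PP_\theta$, the observations $X_1,X_2,\ldots\in\XX$ are i.i.d.\ with law $P_\theta$, and $X^n=(X_1,\dots,X_n)$. The parameter ranges over a separable pseudometric space $(\Theta,d)$, and the loss is $d^p$ for a fixed $p>0$. Pseudometrics allow for the estimation of functionals. An \emph{estimator} is a sequence of measurable maps $\hat\theta_n:\XX^n\to\Theta$.

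We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of $n$ and $\theta$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Put
\[
L(n)=\log\log(n+16),
\]
so that $L\ge1$ and $n/L(n)$ increases. A function $g:\NN\to(0,\infty)$ is extended to positive reals by $g(x)=g(\lceil x\rceil)$. We call $g$ \emph{regular} if it is non-increasing and satisfies the doubling condition $\inf_n g(2n)/g(n)>0$. In that case there is an $a\geq0$ with
\begin{equation}\label{eq:reg}
g(m)\lesssim (n/m)^a g(n)\qquad\text{for all } m\le n .
\end{equation}

\subsection{Standard convergence rates}

The minimax risk is $R(n)=\inf_{\hat\theta_n}\sup_\theta\EE_\theta\, d^p(\hat\theta_n,\theta)$. A positive function $f\asymp R$ is called a \emph{standard minimax rate}. Except in Section~\ref{sec:lil}, we assume that $R(1)<\infty$; otherwise no time-robust rate exists. We fix $\check\theta:\XX\to\Theta$ with
\[
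B=\sup_\theta\EE_\theta\, d^p(\check\theta(X_1),\theta)<\infty .
\]

\subsection{Time-robust convergence rates}

Following \citet{KG}, we call $g$ \emph{weakly attainable}, respectively \emph{strongly attainable}, if some estimator satisfies
\[
\sup_\theta\sup_\tau\EE_\theta\left[\frac{d^p(\hat\theta_\tau,\theta)}{g(\tau)}\right]<\infty,
\qquad\text{respectively}\qquad
\sup_\theta\EE_\theta\left[\sup_n\frac{d^p(\hat\theta_n,\theta)}{g(n)}\right]<\infty .
\]
Here $\tau$ ranges over the almost surely finite stopping times of the data. Either property implies $R\lesssim g$. We call $g$ a \emph{weakly (strongly) adversarial minimax rate} if it is weakly (strongly) attainable and no $\tilde g$ with $\tilde g/g\to0$ is. This is the form of optimality in Theorem~3.2 of \citet{KG}. If $g$ is both, we call it a \emph{time-robust minimax rate}.

\section{Main results}\label{sec:main}

We begin with a criterion that applies to every problem. We then specialize in three steps, each giving a more precise answer than the one before.

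\subsection{Time-robust rates are determined by fixed-sample errors}

For a finitely supported prior $\pi$ on $\Theta$, define the fixed-sample Bayes error
\[
\beta_n(\pi,t)=\inf_{\hat\theta_n}\sum_\theta\pi(\theta)\,\PP_\theta\big[d^p(\hat\theta_n,\theta)>t\big].
\]

\begin{thm}\label{thm:char}
For a regular $g$ the following are equivalent.
\begin{enumerate}[(a)]
\item $g$ is weakly attainable.
\item $g$ is strongly attainable.
\item For some estimator and some $C>0$,
\[
\inf_\theta\PP_\theta\big[d^p(\hat\theta_n,\theta)\le Cg(n)\text{ for all }n\big]\ge3/4 .
\]
\item For some estimator and some $C>0$,
\[
\sup_\theta\sum_{j\ge0}\PP_\theta\big[d^p(\hat\theta_{2^j},\theta)>Cg(2^j)\big]<\infty .
\]
\end{enumerate}
When they hold, the supremum in (d) can be made at most $1/4$. If the $P_\theta$ are dominated by a $\sigma$-finite measure, they are also equivalent to:
\begin{enumerate}[(a)]\setcounter{enumi}{4}
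\item For some $C>0$, $\ \sup_\pi\sum_{j\ge0}\beta_{2^j}\big(\pi,Cg(2^j)\big)<\infty$.
\end{enumerate}
Moreover, $g$ is a weakly adversarial minimax rate if and only if it is a strongly adversarial one.
\end{thm}

Conditions (d) and (e) mention neither stopping times nor the dependence between errors at different sample sizes. With $g=f$ they say exactly when time-robustness is free. In (e) the supremum is outside the sum: to force a price, Nature needs a single prior that causes errors at many scales.

The two adversaries can differ if the rate is not regular.

\begin{prop}\label{prop:counter}
Let $\Theta=\{0,1\}$ with zero-one loss, and let each observation equal $\theta$ or an erasure symbol, with probability $1/2$ each. Then $2^{-n}$ is a standard and a weakly adversarial minimax rate. However, $g$ is strongly attainable if and only if $\sum_n2^{-n}/g(n)<\infty$. In particular, not even $n2^{-n}$ is strongly attainable.
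\end{prop}

\subsection{The price is at most an iterated logarithm in the sample size}

\begin{thm}\label{thm:range}
Let $f$ be regular.
\begin{enumerate}[(i)]
\item \emph{Upper bound.} In every problem with $R\lesssim f$, the rate $f(n/L(n))$ is strongly attainable.
\item \emph{Sharpness.} Let $p>0$ and let $g$ be regular with $f(n)\lesssim g(n)\lesssim f(n/L(n))$. Then there is a problem, with countable $\XX$ and $\Theta$, that has standard minimax rate $f$ and time-robust minimax rate $g$.
\end{enumerate}
\end{thm}

For $f(n)=n^{-\gamma}$ the largest possible gap is thus a factor $(\log\log n)^\gamma$. By comparison, the proof of Theorem~3.1 of \citet{KG} gives $(\log n)^{1+\alpha}$ for any $\alpha>0$.

\subsection{A formula for symmetric convex classes}

Let $\Theta$ be a convex subset of a Hilbert space $(\HH,\|\cdot\|)$ such that $-\lambda\Theta\subseteq\Theta$ for some $\lambda\in(0,1]$. Thus $\Theta$ need only be symmetric up to a dilation. We consider two models.
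\begin{itemize}
\item[(G)] \emph{Gaussian white noise:} $\HH=\ell^2$, and $X_i=\theta+Z_i$, where $Z_i$ is a sequence of independent standard normal variables.
\item[(D)] \emph{Density estimation:} $\HH=L^2(P_0)$, and $P_\theta$ has density $1+\theta$ with respect to a probability measure $P_0$.
\end{itemize}
Let $d(\theta,\theta')=\|\theta-\theta'\|_*$ for a seminorm $\|\cdot\|_*$ on the span of $\Theta$. The modulus of continuity of \citet{DL} is
\[
\omega(\eps)=\sup\{\|\theta-\theta'\|_*:\ \theta,\theta'\in\Theta,\ \|\theta-\theta'\|\le\eps\}.
\]

\begin{thm}\label{thm:convex}
In model (G) or (D), let $f$ be a regular standard minimax rate. Then
\[
g(n)=f(n)+\omega\big(\sqrt{L(n)/n}\big)^p
\]
is a time-robust minimax rate.
\end{thm}

The main step is a bound on the minimax quantile by the minimax risk plus a modulus term (Lemma~\ref{lem:quant}). For real linear functionals such bounds go back to \citet{DL}, and \citet{MVS} exhibit the additive form in a number of examples. Our bound holds for every seminorm, and it uses a minimax estimator only as a black box.

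\subsection{No estimator beats the integral test}\label{sec:lil}

For smooth parametric models we can go beyond the order of the rate. In this subsection estimators may take any value in $\RR^k$.

\begin{assumption}\label{ass:smooth}
The set $\Theta\subseteq\RR^k$ is open, and $P_\theta$ has density $e^{\ell_\theta(x)}$ with respect to a $\sigma$-finite measure $\nu$, where $\ell_\theta(x)$ is three times continuously differentiable in $\theta$. Every point has a neighborhood $U$ such that
\[
H(x)=\sup_{\theta\in U}\max_{1\le|\alpha|\le3}|\partial^\alpha\ell_\theta(x)|
\quad\text{satisfies}\quad \sup_{\theta\in U}\EE_\theta H(X_1)^3<\infty .
\]
Further, $\EE_\theta\nabla\ell_\theta=0$, and $I(\theta)=\EE_\theta[\nabla\ell_\theta\nabla\ell_\theta^T]=-\EE_\theta\nabla^2\ell_\theta$ is positive definite and continuously differentiable.
\end{assumption}

Every minimal exponential family satisfies this on the interior of its natural parameter set, in the natural as well as in the mean-value parametrization. Indeed, the derivatives of $\ell_\theta$ are then affine in the sufficient statistic, whose moments are locally bounded.

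Fix a $q\times k$ matrix $V$ of rank $q$. The standardized error in estimating $V\theta$ is
\[
\Delta_n=\sqrt n\,\big|A(\theta)(\hat\theta_n-\theta)\big|,\qquad A(\theta)=\big(VI(\theta)^{-1}V^T\big)^{-1/2}V,
\]
where $|\cdot|$ is the Euclidean norm. For $V$ the identity, $\Delta_n^2=n(\hat\theta_n-\theta)^TI(\theta)(\hat\theta_n-\theta)$.

\begin{thm}\label{thm:test}
Let Assumption~\ref{ass:smooth} hold. Let $\varphi:[1,\infty)\to(0,\infty)$ be continuous, non-decreasing and unbounded, and put
\[
J(\varphi)=\sum_{n\ge1}\frac{\varphi(n)^q}{n}\,e^{-\varphi(n)^2/2}.
\]
\begin{enumerate}[(i)]
\item \emph{Upper bound.} Let $J(\varphi)<\infty$. Suppose that $\PP_\theta$-almost surely $\hat\theta_n\to\theta$ and $\hat\theta_n$ eventually solves the likelihood equation, as the MLE does in an exponential family. Then $\PP_\theta[\Delta_n>\varphi(n)\text{ i.o.}]=0$.
\item \emph{Lower bound.} Let $J(\varphi)=\infty$. Then for every estimator,
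\[
\PP_\theta[\Delta_n>\varphi(n)\text{ i.o.}]=1\qquad\text{for Lebesgue-almost every }\theta .
\]
\end{enumerate}
\end{thm}

Part (i) is a routine consequence of classical results, and part (ii) is the new statement. For example, at almost every $\theta$ every estimator has
\[
\Delta_n^2>2\log\log n+(q+2)\log\log\log n
\]
infinitely often, and $q+2$ cannot be increased.

\begin{cor}\label{cor:const}
Under Assumption~\ref{ass:smooth}, for every estimator, almost every $\theta$ and every $n_0$,
\[
\limsup_{n\to\infty}\frac{n|\hat\theta_n-\theta|^2}{\log\log n}\ge2\|I(\theta)^{-1}\|_{\rm op}\quad\PP_\theta\text{-a.s.},
\qquad
\sup_{\tau\ge n_0}\EE_\theta\left[\frac{\tau|\hat\theta_\tau-\theta|^2}{L(\tau)}\right]\ge2\|I(\theta)^{-1}\|_{\rm op}.
\]
\end{cor}

\begin{rem}
For the Gaussian location family, the upper bound of \citet[Theorem~3.2]{KG} and dominated convergence give $\EE_\mu[\sup_{n\ge n_0}n(\bar X_n-\mu)^2/L(n)]\to2$ as $n_0\to\infty$. So the limiting minimax constant is $2$ for both adversaries. ``Almost every'' cannot be replaced by ``every'': the estimator that returns $0$ when $|\bar X_n|\le n^{-1/4}$, and $\bar X_n$ otherwise, is eventually exact at $\mu=0$.
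\end{rem}

\subsection{Application: density estimation under three losses}

Consider the densities on $[0,1]$ with H\"older norm of order $b>0$ at most $M$, where $M>1$. Subtracting the uniform density gives an instance of model (D). Take $p=2$ and $\gamma=2b/(2b+1)$. For the pointwise and the supremum distance, $\omega(\eps)\asymp\eps^\gamma$ for $\eps\le1$, and for the $L^2$ distance $\omega(\eps)\le\eps$. These moduli and the standard rates below are classical \citep{DL,tsybakov,GN}. Theorem~\ref{thm:convex} yields the last column.
\begin{center}
\begin{tabular}{lcc}
\hline
Distance & Standard rate & Time-robust rate\\
\hline
at a point & $n^{-\gamma}$ & $(n^{-1}\log\log n)^{\gamma}$\\
$L^2$ & $n^{-\gamma}$ & $n^{-\gamma}$\\
supremum & $(n^{-1}\log n)^{\gamma}$ & $(n^{-1}\log n)^{\gamma}$\\
\hline
\end{tabular}
\end{center}
This confirms the suggestion of \citet{KG} that the gap might vanish in some nonparametric problems. It also shows that, within one model, the answer depends on the loss.

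\section{Discussion}\label{sec:disc}

For regular rates there is only one notion of time-robust rate. It is characterized by Theorem~\ref{thm:char}, and its possible relations to the standard rate are exactly those of Theorem~\ref{thm:range}.

The results have three limits. The general theorems use the triangle inequality, which the logarithmic bound of \citet{KG} does not need. The estimators we construct serve to prove attainability and are not computationally efficient. Finally, Theorem~\ref{thm:test} asks for more smoothness than the order-of-magnitude bound of \citet{DH}. We do not know the weakest conditions under which it holds.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:char}}

The \emph{median} of $y_1,\dots,y_m\in\Theta$ is the first $y_i$ that minimizes the radius of the smallest closed ball around $y_i$ containing more than half of the points. It has the following property:
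\begin{equation}\label{eq:med}
\text{if more than half of the $y_i$ are within $\rho$ of $\theta$, then their median is within $3\rho$ of $\theta$.}
\end{equation}
Indeed, the minimal radius is then at most $2\rho$, and the selected ball contains a point within $\rho$ of $\theta$.

Throughout, $r(n)=(Cg(n))^{1/p}$ for a suitable $C$. This function is regular. We say that an estimator \emph{errs at $n$} if $d(\hat\theta_n,\theta)>r(n)$. We prove (b)$\Rightarrow$(a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(d)$\Rightarrow$(c), and then treat (e).

\subsubsection{The two adversaries and confidence sequences}

The implication (b)$\Rightarrow$(a) is trivial. For (a)$\Rightarrow$(c), let $\tau$ be the first error. The weak risk at $\tau\wedge N$ is at least $C\,\PP_\theta[\tau\le N]$. Let $N\to\infty$ and take $C$ large.

Now assume (c). Replace $\hat\theta_1$ by $\check\theta$ and increase $C$. By Markov's inequality, the estimator then never errs with probability at least $2/3$.

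For each $m\ge1$, split the data into the $m$ streams $X_i,X_{i+m},X_{i+2m},\dots$, with $1\le i\le m$. For $n\ge m$, let $c_{n,m}$ be the median of the $m$ estimates computed from the first $\lfloor n/m\rfloor$ observations of each stream. Call $m$ \emph{good} if the estimator never errs on more than half of the streams. By Hoeffding's inequality this fails with probability at most $e^{-m/18}$. Let $M$ be the least positive integer such that all $m\ge M$ are good. Then $\PP_\theta[M>n]\le19e^{-n/18}$, and by \eqref{eq:med}
\begin{equation}\label{eq:good}
d(c_{n,m},\theta)\le3r(\lfloor n/m\rfloor)\qquad\text{whenever }M\le m\le n .
\end{equation}
Define $\tilde\theta_n=c_{n,\hat m}$, where $\hat m$ is the least $m\le n$ with $d(c_{n,m},c_{n,l})\le6r(\lfloor n/l\rfloor)$ for all $m\le l\le n$. The value $m=n$ always qualifies.

If $M\le n$, then $M$ qualifies by \eqref{eq:good}. Hence $\hat m\le M$ and
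\[
d(\tilde\theta_n,\theta)\le9r(\lfloor n/M\rfloor)\lesssim M^ar(n),
\]
where $a$ is the exponent of $r$ in \eqref{eq:reg}. If $M>n$, we compare with $c_{n,n}$ and get $d(\tilde\theta_n,\theta)\le6r(1)+3\xi_n$. Here $\xi_n$ is the $(\lfloor n/2\rfloor+1)$-th smallest of the numbers $d(\check\theta(X_i),\theta)$, $i\le n$. Since $r(1)\lesssim n^ar(n)$, the two cases give
\begin{equation}\label{eq:supbound}
\sup_n\frac{d^p(\tilde\theta_n,\theta)}{g(n)}\lesssim M^{ap}+\sum_{n\ge1}n^{ap}\,\xi_n^p\,\one\{M>n\}.
\end{equation}
For $n\le2$ we have $\EE_\theta\xi_n^p\le2B$. For $n\ge3$, the event $\xi_n^p>t$ requires two of the $n$ independent losses to exceed $t$. Therefore
\[
\EE_\theta\big[\xi_n^p\one\{M>n\}\big]\le\int_0^\infty\min\Big\{\PP_\theta[M>n],\frac{n^2B^2}{t^2}\Big\}\,dt=2nB\,\PP_\theta[M>n]^{1/2}.
\]
So the right side of \eqref{eq:supbound} has uniformly bounded expectation, which proves (b).

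\subsubsection{A converse to the union bound}

Assume (b). By Markov's inequality we can choose $C$ such that the event $F$ that $\hat\theta$ ever errs has probability at most $1/100$ for every $\theta$. Apply $\hat\theta_{2^j}$ to all $(2^j)!$ permutations of $X^{2^j}$, and let $\tilde\theta_{2^j}$ be the median of the results. Fix $\theta$, and let $E_j$ be the event that at least half of these results are farther than $r(2^j)$ from $\theta$. Outside $E_j$ we have $d(\tilde\theta_{2^j},\theta)\le3r(2^j)$. So it suffices to show that $\sum_jp_j\le1/4$, where $p_j=\PP_\theta[E_j]$.

The event $E_j$ is invariant under permutations of $X^{2^j}$. This has two consequences. First, by exchangeability,
\begin{equation}\label{eq:half}
\PP_\theta[E_j\cap F]\ge\PP_\theta[E_j\cap\{\hat\theta\text{ errs at }2^j\}]\ge p_j/2 .
\end{equation}
Second, let $i\le j$ and split $X^{2^j}$ into $2^{j-i}$ blocks of length $2^i$. The conditional expectations of $\one_{E_j}-p_j$ given the individual blocks are orthogonal and have equal norms. By Bessel's inequality, each has squared norm at most $2^{i-j}p_j$. Since $E_i$ depends only on the first block,
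\[
|\mathrm{Cov}_\theta(\one_{E_i},\one_{E_j})|\le2^{-(j-i)/2}\sqrt{p_ip_j}\le2^{-(j-i)/2}(p_i+p_j)/2 .
\]
Let $N=\sum_{j\le j_1}\one_{E_j}$ for some finite $j_1$, and let $S=\EE_\theta N$. As $\sum_{l\in\mathbb Z}2^{-|l|/2}<6$, we get $\EE_\theta N^2\le S^2+6S$. By \eqref{eq:half} and the Cauchy--Schwarz inequality,
\[
S^2/4\le\big(\EE_\theta[N\one_F]\big)^2\le(S^2+6S)/100 .
\]
Hence $S\le1/4$. Letting $j_1\to\infty$ proves (d) with the bound $1/4$.

Conversely, assume (d) with supremum $S$, and let $m=\lfloor8S\rfloor+1$. By Markov's inequality, with probability at least $7/8$ there are fewer than $m$ errors at all dyadic sample sizes together. For $2^j\le n<2^{j+1}$ with $j\ge2m-2$, output the median of the $2m-1$ estimates $\hat\theta_{2^i}$, $j-2m+2\le i\le j$. On the above event it is within $3r(2^{j-2m+2})\lesssim r(n)$ of $\theta$. For the finitely many smaller $n$, output $\check\theta(X_1)$, whose loss is at most $8B$ with probability at least $7/8$. This gives (c).

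\subsubsection{Translating the criterion into Bayes errors}

Averaging over $\pi$ shows (d)$\Rightarrow$(e). Assume (e), with supremum $S$ and dominating measure $\nu$, and write $r_j=r(2^j)$. Let $D$ be a countable dense subset of $\Theta$, and choose $z_j(\theta)\in D$ within $r_j$ of $\theta$.

Let $\mathcal U$ consist of the arrays $u=(u_{j,z})_{j\ge0,\,z\in D}$ with $u_{j,z}\in L^\infty(\nu^{2^j})$ such that, almost everywhere,
\[
0\le u_{j,z}\le1,\qquad u_{j,z}+u_{j,z'}\le1\quad\text{whenever }d(z,z')>4r_j .
\]
This set is convex, and it is compact in the product of the weak$^*$ topologies. The maps
\[
\rho_l(\theta,u)=\sum_{j\le l}\EE_\theta\big[1-u_{j,z_j(\theta)}\big]
\]
are affine and continuous in $u$.

Fix $l$ and a finite set $\Theta_0\subseteq\Theta$. Given a prior $\pi$ on $\Theta_0$, take estimators whose error probabilities under $\pi$ sum to at most $S+1$, and put $u_{j,z}=\one\{d(\hat\theta_{2^j},z)\le2r_j\}$. Then $u\in\mathcal U$ and $\sum_\theta\pi(\theta)\rho_l(\theta,u)\le S+1$. By the separating hyperplane theorem in $\RR^{\Theta_0}$, some $u\in\mathcal U$ has $\rho_l(\theta,u)\le S+1$ for all $\theta\in\Theta_0$. By compactness, a single $u$ achieves this for all $l$ and all $\theta\in\Theta$.

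Let $\tilde\theta_{2^j}$ be the first $z\in D$ with $u_{j,z}(X^{2^j})>1/2$, or a fixed point if there is none. Outside a null set, $u_{j,z_j(\theta)}>1/2$ implies $d(\tilde\theta_{2^j},\theta)\le5r_j$. By Markov's inequality,
\[
\sum_j\PP_\theta[d(\tilde\theta_{2^j},\theta)>5r_j]\le2(S+1),
\]
which is (d).

\subsubsection{Minimax rates}

Suppose that $\tilde g/g\to0$, and put
\[
g'(n)=g(n)\sup_m\frac{\tilde g(m)}{g(m)}\min\{1,m/n\}.
\]
Then $g'$ is regular, $g'\ge\tilde g$ and $g'/g\to0$. Thus, to decide whether a regular $g$ is a minimax rate, we need only consider regular competitors. The last claim now follows from (a)$\Leftrightarrow$(b). \qed

\medskip
We record a consequence for lower bounds. Write $\kappa(\theta,\theta_0)=\int(dP_\theta/dP_{\theta_0})^2\,dP_{\theta_0}$ when $P_\theta\ll P_{\theta_0}$. By the Cauchy--Schwarz inequality, every event $E$ determined by $X^n$ satisfies
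\begin{equation}\label{eq:cs}
\PP_{\theta_0}[E]\ge\PP_\theta[E]^2\,\kappa(\theta,\theta_0)^{-n}.
\end{equation}

\begin{lem}\label{lem:two}
Let $g$ be regular and weakly attainable. If $\theta_0,\theta_1,\dots$ satisfy $d^p(\theta_j,\theta_0)/g(2^j)\to\infty$, then $\sum_j\kappa(\theta_j,\theta_0)^{-2^j}<\infty$.
\end{lem}

\begin{proof}
Take an estimator as in (d), with the bound $1/4$. The event $\{d(\hat\theta_{2^j},\theta_j)\le r(2^j)\}$ has $\PP_{\theta_j}$-probability at least $3/4$. For large $j$ it implies an error at $2^j$ under $\theta_0$. Apply \eqref{eq:cs} and sum over $j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}

Let $T$ be the time of the first unerased observation. Guess $0$ before time $T$, and the true value from then on. The loss at time $n$ is at most $\one\{T>n\}$. Since $2^n\one\{T>n\}$ is a nonnegative martingale with mean one, $2^{-n}$ is weakly attainable. Bounding the supremum by the sum shows that $g$ is strongly attainable if $\sum_n2^{-n}/g(n)<\infty$.

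Conversely, on $\{T>n\}$ any estimate at time $n$ is a constant, which is wrong for one of the two parameters. Hence $R(n)\ge2^{-n-1}$. Considering the disjoint events $\{T=n+1\}$, we also see that the strong risks at the two parameters add up to at least $\sum_n2^{-n-1}/g(n)$. \qed

\subsection{Proof of Theorem \ref{thm:range}}

\subsubsection{Upper bound}

The function $f(n/L(n))$ is regular. For large $j$, split $X^{2^j}$ into $m_j=\lceil16\log(j+2)\rceil$ blocks of length $\lfloor2^j/m_j\rfloor\asymp2^j/L(2^j)$. On each block, some estimator has loss at most $Cf(2^j/L(2^j))$ with probability at least $3/4$. By \eqref{eq:med} and Hoeffding's inequality, the median of these estimates has loss at most $3^p$ times as large, except with probability $e^{-m_j/8}\le(j+2)^{-2}$. So condition (d) of Theorem~\ref{thm:char} holds.

\subsubsection{Sharpness}

Let $h(m)=g(mL(m))$. Then $h$ is regular, $h\lesssim f$, and $h(n/L(n))\asymp g(n)$. We construct two problems, each with parameter set $\NN\cup\{\infty\}$.

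\smallskip\noindent{\bf Problem A.}
Under $i\in\NN$, an observation equals $i$ with probability $2^{-i}$, and $0$ otherwise. Under $\infty$ it equals $0$. For $i\ne i'$ put $d^p(i,i')=f(2^{\min(i,i')})$; this defines an ultrametric.

Estimate $i$ if $i$ has been observed, and $\infty$ otherwise. The risk at $\infty$ is zero. The risk at $i$ is at most $f(2^i)e^{-n2^{-i}}\lesssim f(n)$, by \eqref{eq:reg}. The loss at time $2^j$ can exceed $f(2^j)$ only if $j>i$, and then it does so with probability at most $\exp(-2^{j-i})$. By (d), $f$ is strongly attainable.

If $2n\le2^i<4n$, the all-zero sample has probability at least $1/2$ under both $i$ and $\infty$. Hence $R(n)\gtrsim f(n)$.

\smallskip\noindent{\bf Problem B.}
Let $P_\infty(\{l\})=2^{-l}$ for $l\in\NN$, and let $P_i$ be $P_\infty$ conditioned on $\{l\ne i\}$. For $i\neq i'$ put $d^p(i,i')=h(2^{\min(i,i')})$.

Estimate the parameter by the least positive integer not yet observed. Under $i$, this estimate is at most $i$, and it equals a given $l<i$ with probability at most $e^{-n2^{-l}}$. Therefore
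\[
R(n)\le h(n)+\sum_{l:\,2^l\le n}h(2^l)e^{-n2^{-l}}\lesssim h(n).
\]
By part (i), $g$ is strongly attainable.

Suppose that a regular $g'$ with $g'/g\to0$ is weakly attainable. For $j\ge2$, let $i_j$ be the least integer with $2^{i_j}\ge2^{j+2}/\log j$. Then $d^p(i_j,\infty)=h(2^{i_j})\asymp g(2^j)$, while
\[
\kappa(i_j,\infty)^{-2^j}=(1-2^{-i_j})^{2^j}\ge\exp(-2^{j+1-i_j})\ge j^{-1/2}.
\]
This contradicts Lemma~\ref{lem:two} applied to $g'$.

\smallskip
Finally, take the disjoint union of the two problems, and label each observation by the problem it comes from. Let the loss between points of different problems be $\max\{f(2),h(2)\}$, which again gives an ultrametric. The upper bounds carry over because the label is observed. The lower bounds carry over because they use only the triangle inequality. So the union has standard minimax rate $f$ and time-robust minimax rate $g$. \qed

\subsection{Proof of Theorem \ref{thm:convex}}

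\subsubsection{Preliminaries and lower bound}

We have $0\in\Theta$, and $\frac\lambda2(\theta-\theta')\in\Theta$ for all $\theta,\theta'\in\Theta$. By convexity, $\omega(t\eps)\le t\omega(\eps)$ for $t\ge1$. In both models $\kappa(\theta,0)\le e^{\|\theta\|^2}$. In model (D), nonnegativity of the densities gives $-1\le\theta\le1/\lambda$ almost everywhere.

We first check that $\omega$ is finite. Let $\rho>(4B)^{1/p}$, and let $\theta\in\Theta$ satisfy $\|\theta\|\le1/2$. By \eqref{eq:cs}, the event $\{d(\check\theta,\theta)\le\rho\}$ has $\PP_0$-probability at least $\frac9{16}e^{-1/4}>\frac14$. It therefore meets $\{d(\check\theta,0)\le\rho\}$, so that $\|\theta\|_*\le2\rho$. Hence $\omega(1)\le4\rho/\lambda$, and $g$ is finite and regular.

Suppose that a regular $g'$ with $g'/g\to0$ is weakly attainable. Then $f\lesssim g'$, so $f/g\to0$. With $\eps_j^2=L(2^j)/2^j$, it follows that $\omega(\eps_j)^p/g'(2^j)\to\infty$. From a pair that nearly attains $\omega(\eps_j)$ we obtain $\theta_j\in\Theta$ with
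\[
\|\theta_j\|\le\eps_j/2,\qquad\|\theta_j\|_*\ge\lambda\omega(\eps_j)/4 .
\]
Then $\kappa(\theta_j,0)^{-2^j}\ge e^{-L(2^j)/4}\gtrsim j^{-1/4}$, contradicting Lemma~\ref{lem:two}.

\subsubsection{Upper bound}

The idea is to perturb the sample so that a minimax estimator retains a chance of success even on unfavorable data. This yields a short list of candidates, among which we choose by testing. The perturbation is supplied by the following lemma, proved in the appendix.

\begin{lem}\label{lem:rev}
In both models there are a Markov kernel $K$ on $\XX$ and a constant $s>0$ such that, for all $\theta\in\Theta$, all $n$ and all measurable $E\subseteq\XX^n$,
\[
\EE_\theta\big[K^{\otimes n}(X^n,E)^{-s}\big]\le1/P^n_{\theta/2}(E).
\]
\end{lem}

\begin{lem}\label{lem:quant}
There is a $C$ such that for all $n$ and $x\ge1$, some estimator based on $2n$ observations satisfies
\[
\sup_\theta\PP_\theta\Big[d(\tilde\theta,\theta)>C\big(f(n)^{1/p}+\omega(\sqrt{x/n})\big)\Big]\le e^{-x}.
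\]
\end{lem}

\begin{proof}
By Markov's inequality there are $\rho\asymp f(n)^{1/p}$ and an estimator with $\PP_\theta[d(\hat\theta_n,\theta)\le\rho]\ge1/2$ for all $\theta$. Let $D\subseteq\Theta$ be countable and $d$-dense, and let $\eta=(e^{-x}/4)^{1/s}$.

\emph{The list.} For $z\in D$ put
\[
E_z=\{y\in\XX^n:d(\hat\theta_n(y),z/2)\le2\rho\},\qquad u_z=K^{\otimes n}(X^n,E_z).
\]
Go through $D$ in a fixed order. Keep $z$ if $u_z\ge\eta$ and $z$ is farther than $8\rho$ from all points kept before. The sets $E_z$ of the kept points are disjoint, so at most $1/\eta$ points are kept.

Take $z\in D$ within $\rho$ of the true $\theta$. Then $P^n_{\theta/2}(E_z)\ge1/2$, so Lemma~\ref{lem:rev} gives $\PP_\theta[u_z<\eta]\le2\eta^s=e^{-x}/2$. Outside this event, some kept point $z^*$ satisfies $\theta\in B_{z^*}$, where
\[
B_z=\{\vartheta\in\Theta:d(\vartheta,z)\le9\rho\}.
\]

\emph{The tests.} The sets $B_z$ are convex. Suppose that $B_z$ and $B_{z'}$ are at $\|\cdot\|$-distance at least $\eps>0$, and let $\psi$ be the element of least norm in the closure of $B_z-B_{z'}$. Then $\|\psi\|\ge\eps$ and
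\[
\inf_{\vartheta\in B_z}\langle\psi,\vartheta\rangle-\sup_{\vartheta\in B_{z'}}\langle\psi,\vartheta\rangle\ge\|\psi\|^2 .
\]
In (G), the variable $\langle\psi,X_i\rangle$ is normal with mean $\langle\psi,\theta\rangle$ and variance $\|\psi\|^2$. In (D), the variable $\psi(X_i)$ has mean $\langle\psi,\theta\rangle$, is bounded by $2/\lambda$, and has variance at most $2\|\psi\|^2/\lambda$. Average these variables over the second $n$ observations, and compare the average with the midpoint of the gap. By the Gaussian tail bound or Bernstein's inequality, this test between $B_z$ and $B_{z'}$ has error probabilities at most $e^{-cn\eps^2}$, with $c>0$ depending only on $\lambda$.

\emph{The selection.} Let $\eps^2=(x+\log(2/\eta))/(cn)\lesssim x/n$. Test every pair of kept points whose sets are at distance at least $\eps$. Let $\tilde\theta$ be the first kept point that loses no test, or a fixed point if there is none.

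Given the first $n$ observations, $z^*$ loses some test with probability at most $\eta^{-1}e^{-cn\eps^2}=e^{-x}/2$. If it loses none, then $\tilde\theta$ and $z^*$ were not tested against each other. So $B_{\tilde\theta}$ and $B_{z^*}$ contain points at $\|\cdot\|$-distance less than $\eps$, and
\[
d(\tilde\theta,\theta)\le9\rho+\omega(\eps)+18\rho . \qedhere
\]
\end{proof}

Lemma~\ref{lem:quant} with $2n=2^j$ and $x=2\log(j+2)$ verifies condition (d) of Theorem~\ref{thm:char} for $g$. This completes the proof of Theorem~\ref{thm:convex}. \qed

\subsection{Proof of Theorem \ref{thm:test}}

\subsubsection{Preliminaries and upper bound}

Let $W$ be a standard Brownian motion in $\RR^q$. Besides the law of the iterated logarithm (LIL), we use two classical results.
\begin{itemize}
\item \emph{The integral test} (\citealp{erdos}; \citealp[Section~4.12]{IM}). For $\varphi$ as in the theorem, the probability that $|W_t|>\sqrt t\,\varphi(t)$ for arbitrarily large $t$ is $0$ if $J(\varphi)<\infty$, and $1$ otherwise.
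\item \emph{Strong approximation} \citep{einmahl}. The partial sums of i.i.d.\ centered vectors in $\RR^q$, with identity covariance and finite third moment, can be coupled with $W$ so that the $n$th sum is $W_n+o(n^{1/3})$ almost surely.
\end{itemize}
The functions $\varphi\pm1/\varphi$ are eventually non-decreasing, and their series converge or diverge together with $J(\varphi)$.

Put
\[
\Lambda_n(\theta)=\frac1n\sum_{t\le n}\ell_\theta(X_t),\qquad S_n(\theta)=nA(\theta)I(\theta)^{-1}\nabla\Lambda_n(\theta).
\]
Under $\PP_\theta$, $S_n(\theta)$ is a partial sum of the kind just described.

In the situation of (i), Taylor's formula and the LIL for $\nabla\Lambda_n(\theta)$ and $\nabla^2\Lambda_n(\theta)$ give
\[
\hat\theta_n-\theta=I(\theta)^{-1}\nabla\Lambda_n(\theta)+O(L(n)/n)\quad\text{almost surely}.
\]
Hence $\Delta_n=|W_n|/\sqrt n+o(n^{-1/6})$. By the integral test and the LIL, eventually
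\[
|W_n|/\sqrt n\le\min\{\varphi(n)-1/\varphi(n),\,2\sqrt{L(n)}\}.
\]
Use the first bound when $\varphi(n)\le n^{1/6}$ and the second otherwise. This proves (i).

\subsubsection{Reducing the lower bound to a uniform prior}

\begin{lem}\label{lem:third}
Every $\theta_0\in\Theta$ has a neighborhood with the following property. If $\theta$ is drawn uniformly from a cube $Q$ in this neighborhood and $J(\varphi)=\infty$, then for every estimator the joint probability of $\{\Delta_n>\varphi(n)\text{ i.o.}\}$ is at least $1/3$.
\end{lem}

We first deduce (ii). Let $G$ be the event that $\Delta_n\le\varphi(n)$ eventually, and suppose that $\PP_\theta[G]>0$ on a set of positive Lebesgue measure. Let $\psi_m(\theta,x^m)$ be the probability of $G$ when the fixed string $x^m$ is continued by i.i.d.\ draws from $P_\theta$. For each $\theta$, martingale convergence gives $\psi_m(\theta,X^m)\to\one_G$ almost surely.

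By Fubini's theorem there are thus $m$ and $x^m$ such that $\{\theta:\psi_m(\theta,x^m)>0.9\}$ has positive measure. On all small cubes centered at a density point of this set, $\psi_m(\cdot,x^m)$ has average above $0.8$. The estimator $y^n\mapsto\hat\theta_{m+n}(x^m,y^n)$ and the boundary $\varphi(m+\cdot)$ then contradict Lemma~\ref{lem:third}.

It remains to prove the lemma. We decompose according to the \emph{last} time at which a smoothed score crosses the boundary. At that time we reflect $\theta$ in the local MLE. The two parameters are about equally likely, and no estimate can be close to both.

\subsubsection{The last crossing}

Let $U$ be a closed ball around $\theta_0$ as in Assumption~\ref{ass:smooth}, and let $Q$ lie in the concentric ball of half the radius. We shrink $U$ once below, independently of $Q$, $\varphi$ and the estimator. From now on $\PP$ and $\EE$ include the uniform draw of $\theta$. Constants in $O(\cdot)$ depend only on the model and $Q$.

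Let $\zeta_1,\zeta_2,\dots$ be standard normal vectors in $\RR^q$, independent of each other and of everything else. Put
\[
n_i=i^{20},\qquad b_i=\sqrt{n_i}\,\varphi(n_i),\qquad N_i=\sum_{l\le i}l^8\zeta_l,\qquad Y_i=S_{n_i}(\theta)+N_i,
\]
and let $C_i=\{|Y_i|>b_i+i^9\}$.

\emph{Almost surely, infinitely many $C_i$ occur.} Fix $\theta$. By the integral test there are arbitrarily large $t$ with $|W_t|>\sqrt t\,(\varphi(t)+1/\varphi(t))$. If $t\in[n_i,n_{i+1}]$ is such a time and $i$ is large, the LIL forces $\varphi(n_i)\le\log i$. By the Borel--Cantelli lemma, $W$ eventually oscillates by at most $i^{9.6}$ on $[n_i,n_{i+1}]$. Hence
\[
|W_{n_i}|\ge b_i+i^{10}/\log i-i^{9.6}\quad\text{infinitely often}.
\]
Since $N_i$ has variance $O(i^{17})$, it is almost surely $o(i^9)$. Strong approximation gives $Y_i=W_{n_i}+o(i^9)$, and the claim follows.

\emph{The increments of $Y$ are nearly Gaussian in total variation.} For measurable $h:\RR^q\to[0,1]$, the function $y\mapsto\EE h(y+l^8\zeta_l)$ has third derivatives $O(l^{-24})$. The increment $S_{n_l}(\theta)-S_{n_{l-1}}(\theta)$ has $m_l=n_l-n_{l-1}\asymp l^{19}$ summands. Replacing them one at a time by standard normal vectors therefore changes $\EE[h(Y_l-Y_{l-1})\mid\theta]$ by $O(l^{-5})$. The centered isotropic normal laws with variances $m_l+l^{16}$ and $m_l$ are at total variation distance $O(l^{-3})$. Given $\theta$, the increments are independent. So the conditional law of $(Y_l-Y_i)_{l>i}$ given $\theta,X^{n_i},\zeta_1,\dots,\zeta_i$ is within $O(i^{-2})$ of the law of $(W_{n_l}-W_{n_i})_{l>i}$.

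Fix $i_0<i_1$. For $i_0\le i\le i_1$, let $D_i$ be the event that $C_i$ occurs and none of $C_{i+1},\dots,C_{i_1}$ does. Define
\[
u_i(y)=\one\{|y|>b_i+i^9\}\;\PP\big[\,|y+W_{n_l}-W_{n_i}|\le b_l+l^9\text{ for }i<l\le i_1\big]
\]
and $w_i(y)=\EE\,u_i(y+N_i)$. By the preceding paragraph,
\begin{equation}\label{eq:last}
\PP[D_i\mid\theta,X^{n_i}]=w_i(S_{n_i}(\theta))+O(i^{-2}).
\end{equation}
The function $w_i$ is even and takes values in $[0,1]$. As a Gaussian convolution, it has Lipschitz constant $O(i^{-8})$. Since $\EE|N_i|^4=O(i^{34})$, we also have
\begin{equation}\label{eq:small}
w_i(y)=O(i^{-2})\qquad\text{if }|y|\le b_i+i^9/2 .
\end{equation}

Let $M_i=\{\Delta_{n_i}>\varphi(n_i)\}$. We show in the next subsection that
\begin{equation}\label{eq:reflect}
\EE\big[w_i(S_{n_i}(\theta))\big]\le3\,\EE\big[w_i(S_{n_i}(\theta))\one_{M_i}\big]+O(i^{-2}).
\end{equation}
The events $D_i$ are disjoint, and $M_i$ is determined by $(\theta,X^{n_i})$. So \eqref{eq:last} and \eqref{eq:reflect} give
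\[
\PP\Big[\bigcup_{i\ge i_0}M_i\Big]\ge\sum_{i=i_0}^{i_1}\PP[D_i\cap M_i]\ge\frac13\,\PP\Big[\bigcup_{i=i_0}^{i_1}C_i\Big]-O(1/i_0).
\]
Letting $i_1\to\infty$ and then $i_0\to\infty$ proves Lemma~\ref{lem:third}.

\subsubsection{Reflecting the parameter}

We prove \eqref{eq:reflect} for large $i$. Write $n=n_i$ and $\bar H=1+\sup_{\theta\in U}\EE_\theta H(X_1)$. By Chebyshev's inequality, with probability $1-O(i^{-2})$,
\begin{equation}\label{eq:nice}
|\nabla\Lambda_n(\theta)|\le i^{-9},\qquad\|\nabla^2\Lambda_n(\theta)+I(\theta)\|_{\rm op}\le i^{-9},\qquad\frac1n\sum_{t\le n}H(X_t)\le\bar H .
\end{equation}
On this event the third derivatives of $\Lambda_n$ are bounded by $\bar H$ on $U$. We take $U$ so small that \eqref{eq:nice} makes $\Lambda_n$ strongly concave on $U$, with a fixed constant.

Let $\bar\theta=\bar\theta(X^n)$ be a measurable maximizer of $\Lambda_n$ over $U$. It does not depend on $\theta$. Put $\theta'=2\bar\theta-\theta$. On \eqref{eq:nice}, strong concavity gives $|\bar\theta-\theta|=O(i^{-9})$. Hence $\nabla\Lambda_n(\bar\theta)=0$ and $\theta'\in U$. Taylor expansions around $\bar\theta$ and $\theta$ yield
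\[
\Lambda_n(\theta')-\Lambda_n(\theta)=O(i^{-27}),\qquad\nabla\Lambda_n(\theta')+\nabla\Lambda_n(\theta)=O(i^{-18}),
\]
\[
\bar\theta-\theta=I(\theta)^{-1}\nabla\Lambda_n(\theta)+O(i^{-18}).
\]
Since $n=i^{20}$ and $AI^{-1}$ is Lipschitz on $U$, it follows that
\begin{gather}
e^{n\Lambda_n(\theta)}\le2e^{n\Lambda_n(\theta')},\qquad S_n(\theta')=-S_n(\theta)+O(i^2),\label{eq:sym}\\
nA(\theta)(\theta'-\theta)=2S_n(\theta)+O(i^2).\label{eq:far}
\end{gather}

Let $\Omega_i$ be the event that \eqref{eq:nice} holds, $\theta'\in Q$, and $|S_n(\theta)|>b_i+i^9/2$. On \eqref{eq:nice}, $\theta'$ can leave $Q$ only if $\theta$ is within $O(i^{-9})$ of the boundary of $Q$. Together with \eqref{eq:small}, this shows that the complement of $\Omega_i$ contributes $O(i^{-2})$ to the left side of \eqref{eq:reflect}.

We claim that on $\Omega_i$ at least one of $(\theta,X^n)$ and $(\theta',X^n)$ lies in $M_i$. Otherwise,
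\[
n|A(\theta)(\hat\theta_n-\theta)|\le b_i\qquad\text{and}\qquad n|A(\theta')(\hat\theta_n-\theta')|\le b_i .
\]
Now $A$ is $V$ multiplied by an invertible Lipschitz matrix, so $|A(\theta)v|\le(1+O(i^{-9}))|A(\theta')v|$ for all $v$. Also $b_i\le|S_n(\theta)|=O(i^{11})$ on $\Omega_i$. The triangle inequality and \eqref{eq:far} then give $|S_n(\theta)|\le b_i+O(i^2)$, which is impossible on $\Omega_i$. This proves the claim.

The part of $\Omega_i$ on which $(\theta,X^n)\in M_i$ contributes at most $\EE[w_i(S_n(\theta))\one_{M_i}]$. On the remaining part we use \eqref{eq:sym} and the fact that $w_i$ is even with Lipschitz constant $O(i^{-8})$. Its contribution is at most
\[
\frac2{|Q|}\iint\one\{\theta'\in Q\}\,\one_{M_i}(\theta',x^n)\,w_i(S_n(\theta'))\,e^{n\Lambda_n(\theta')}\,d\theta\,\nu^n(dx^n)+O(i^{-6}).
\]
For fixed $x^n$, the map $\theta\mapsto\theta'$ preserves Lebesgue measure. So the first term equals $2\,\EE[w_i(S_n(\theta))\one_{M_i}]$. This proves \eqref{eq:reflect} and completes the proof of the theorem. \qed

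\subsection{Proof of Corollary \ref{cor:const}}

Apply Theorem~\ref{thm:test}(ii) with $q=1$, $\varphi(t)=\sqrt{2\log\log(t+16)}$ and $V=v^T$, for each $v$ in a countable dense set of unit vectors. For almost every $\theta$, and every such $v$, almost surely
\[
n|\hat\theta_n-\theta|^2>2L(n)\,v^TI(\theta)^{-1}v\quad\text{infinitely often}.
\]
Taking the supremum over $v$ gives the first claim. For the second, fix $t<2\|I(\theta)^{-1}\|_{\rm op}$. Stop at the first $n\ge n_0$ with $n|\hat\theta_n-\theta|^2>tL(n)$, or at time $N$ if that is earlier, and let $N\to\infty$. \qed

\appendix
\section*{Remaining proofs}

\noindent{\bf Proof of Lemma \ref{lem:rev}}

For $F\ge0$ and $t\neq0$, write $\|F\|_{t,P}=(\int F^t\,dP)^{1/t}$. Let $Q=P_{\theta/2}$. It suffices to find $K$ and $s\in(0,1)$, independent of $\theta$, such that for all bounded measurable $F\ge0$,
\begin{equation*}
\|KF\|_{-s,P_\theta}\ge\|F\|_{s,Q}.\tag{A.1}
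\end{equation*}
Indeed, this inequality tensorizes. For two coordinates, indicating the variable of integration by a subscript,
\[
\|K_1K_2F\|_{-s,(x_1,x_2)}\ge\big\|\,\|K_2F\|_{s,y_1}\big\|_{-s,x_2}\ge\big\|K_2\|F\|_{s,y_1}\big\|_{-s,x_2}\ge\|F\|_{s,(y_1,y_2)},
\]
where the middle step uses the concavity of $\|\cdot\|_s$. Induction and the choice $F=\one_E$ give the lemma.

In model (G), let $K(x,\cdot)$ be the law of $x/2+(\sqrt3/2)Z$, with $Z$ a standard normal sequence. The inequality of \citet{borell} states that $\|\EE[F(Z')\mid Z]\|_{-s}\ge\|F(Z')\|_s$ for standard normal sequences $Z,Z'$ with coordinatewise correlation $\varrho\geq0$, provided $\varrho^2\le(1-s)/(1+s)$. With $\varrho=s=1/2$, after a translation, this is (A.1).

In model (D), let $K(x,\cdot)=(\delta_x+P_0)/2$, so that $P_\theta K=Q$. Here (A.1) is a variant of an inequality of \citet{MOS}, and we prove it directly. Put $c=\lambda/4$ and $s=c/4$. The density of $Q$ is at most $2/\lambda$, so $K(x,\cdot)\ge cQ$. Thus $K=cQ+(1-c)K'$ for a Markov kernel $K'$ with $P_\theta K'=Q$.

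We may assume that $\int F\,dQ=1$. Let $h=K'F$. Then $\int h\,dP_\theta=1$ and $KF=c+(1-c)h$. By Jensen's inequality, $\int F^s\,dQ\le\int h^s\,dP_\theta$.

Consider $\chi(t)=v^{-s}+t^s$ for $t\ge0$, where $v=c+(1-c)t$. For $t>0$, the inequality $\chi''(t)\le0$ is equivalent to
\[
\frac{1+s}{1-s}\,(1-c)^2t^{2-s}\le v^{2+s}.
\]
The left side is at most
\[
e^{3s}(v-c)^{2-s}\le v^{2-s}e^{3s-4s/v}.
\]
This is at most $v^{2+s}$, because $4/v+2\log v\ge2+2\log2>3$ for all $v>0$. So $\chi$ is concave, and
\[
\int(KF)^{-s}\,dP_\theta+\int h^s\,dP_\theta\le\chi(1)=2 .
\]
The product of these two integrals is therefore at most $1$, which gives (A.1). \qed

\end{document}
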